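\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ker{\operatorname{Ker}}
\def\Sub{\operatorname{Sub}}
\def\add{\operatorname{add}}
\def\rad{\operatorname{rad}}
\def\GL{\operatorname{GL}}
\def\ocm{\mathrm{\Omega CM}}
\def\cm{\mathrm{CM}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cM{\mathcal{M}}
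\def\wD{\widetilde{D}}
\def\ol{\overline}

\begin{document}
\title[Syzygies up to finitely many indecomposables]{Syzygies of Cohen--Macaulay modules in dimension one, up to finitely many indecomposables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C14, 13H10, 16G60}
\thanks{{\em Key words and phrases.} Cohen--Macaulay module, syzygy, reflexive module, finite type, Artinian pair}

\begin{abstract}
Let $R$ be a complete one-dimensional Cohen--Macaulay local ring and $E$ the endomorphism ring of its maximal ideal. Kobayashi placed the nonfree indecomposable syzygies of Cohen--Macaulay $R$-modules between the syzygies over $E$ and the Cohen--Macaulay $E$-modules, and decided when either inclusion is an equality. We ask when the difference is finite. We answer this completely for the upper inclusion. For the lower one we prove a trichotomy governed by a numerical defect. As a consequence, a domain with algebraically closed residue field and finitely many indecomposable reflexive modules has multiplicity at most its type plus two. We also show that this finiteness cannot be tested on modules of any fixed rank.
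\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\fm)$ is a complete Cohen--Macaulay local ring of dimension one which is not regular and has infinite residue field. We write $E=\End_R(\fm)$, and denote the multiplicity and the type of $R$ by $e(R)$ and $r(R)$. Cohen--Macaulay modules are finitely generated and maximal Cohen--Macaulay; the zero module is allowed.

\begin{nota}
For a one-dimensional Cohen--Macaulay ring $D$ we use the following categories.
\begin{enumerate}[(1)]
\item $\cm(D)$ consists of the Cohen--Macaulay $D$-modules.
\item $\ocm(D)$ consists of the modules $M$ admitting an exact sequence $0\to M\to D^n\to Z\to0$ with $Z\in\cm(D)$.
\item $\ocm'(D)$ consists of the modules in $\ocm(D)$ having no nonzero free summand.
\end{enumerate}
A category is {\it of finite type} if it has finitely many indecomposable objects up to isomorphism.
\end{nota}

When $R$ is generically Gorenstein, $\ocm(R)$ is the category of reflexive modules. For normal surface singularities, finiteness of $\ocm$ characterizes rational singularities \cite{DITV}. Kobayashi asked for the one-dimensional counterpart (see also \cite[Question 7.16]{DMS}) and proved the following comparison \cite[Theorem 1.3]{K}, which we state under our conventions.

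\begin{thm}[Kobayashi]\label{kob}
If $R$ is generically Gorenstein, then
\[
\ocm(E)\subseteq\ocm'(R)\subseteq\cm(E).
\]
The first inclusion is an equality exactly when $R$ has minimal multiplicity, and the second exactly when $R$ is almost Gorenstein.
\end{thm}

Endo and Goto \cite{EG} extended this from $\fm$ to reflexive trace ideals, and related criteria appear in \cite{DMS,Dey}. These results decide when the categories are {\it equal}. They have led to finiteness of $\ocm(R)$ for reduced Arf rings \cite{Dao,IK}, and to criteria for almost Gorenstein rings and for certain generalized Gorenstein rings \cite{K,DMS,EG}. For a general ring, one needs to know how large the two differences are. That is the subject of this paper.

Write $E=E_1\times\dots\times E_s$ with $(E_i,\fn_i)$ local. Accordingly $\fm=\fm_1\oplus\dots\oplus\fm_s$ with $\fm_i$ indecomposable. Let $z$ generate a reduction of $\fm$, and define the {\it defects}
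\[
\delta_i=\ell_{E_i}(\fm_i/zE_i).
\]
They satisfy $\sum_i[E_i/\fn_i:R/\fm]\,\delta_i=e(R)-r(R)-1$. Let $\cL_i$ be the set of isomorphism classes of indecomposable $E_i$-modules in $\ocm'(R)\setminus\ocm(E)$, and let $\cU_i$ be the corresponding set for $\cm(E)\setminus\ocm'(R)$.

\begin{thm}\label{main}
The following hold for each $i$.
\begin{enumerate}[\rm(1)]
\item The set $\cL_i$ is empty if and only if $\delta_i=0$.
\item Let $\delta_i=1$. Then $A_i=E_i[\fm_i/z]/\fn_i$ is an Artinian ring generated by one element over $E_i/\fn_i$, and $\cL_i\setminus\{\fm_i\}$ is in bijection with the indecomposable admissible triples (Definition \ref{triple})
\[
(P,N,\xi),\qquad 0\ne P\in\operatorname{mod}A_i,\quad N\in\ocm'(E_i),\quad \xi\in\Ext^1_{A_i}(P,(N:\fn_i)/N).
\]
In particular $|\cL_i|\ge1+\ell_{A_i}(A_i)$. Equality holds if $A_i$ is reduced or $E_i[\fm_i/z]$ is regular.
\item If $\delta_i\ge2$ and $R/\fm$ is perfect, then $\cL_i$ is infinite.
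\item Let $R$ be generically Gorenstein. Then $\cU_i$ is finite if and only if $\fm_i$ is a canonical module of $E_i$ or $\cm(E_i)$ is of finite type.
\end{enumerate}
\end{thm}

Part (1) is essentially contained in Theorem \ref{kob}; the new assertions are (2)--(4). All four hold for reflexive trace ideals as well (Remark \ref{trace}). When $E$ is local, (4) says that the second inclusion in Theorem \ref{kob} omits only finitely many indecomposables if and only if $R$ is almost Gorenstein or $\cm(E)$ is of finite type.

Parts (1)--(3) give a numerical obstruction to finite type. It extends the classical bound $e(R)\le3$ for Gorenstein rings of finite Cohen--Macaulay type.

\begin{cor}\label{cor1}
Let $R/\fm$ be perfect. If $\ocm(R)$ is of finite type, then $\delta_i\le1$ for all $i$. The converse holds if the blow-up $R[\fm/z]$ is regular. In particular, if $R$ is a domain with algebraically closed residue field and $\ocm(R)$ is of finite type, then
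\[
e(R)\le r(R)+2.
\]
\end{cor}

Completeness is no restriction here, since finiteness of $\ocm$ passes between a Cohen--Macaulay local ring and its completion \cite[Theorem 1.2]{DKLO}.

One would like the condition $\delta_i\le1$ to be sufficient for finiteness of $\cL_i$, or at least to have a test for finite type in terms of ideals. Such a test exists for $\cm(R)$ \cite[Chapter 4]{LW}, and for $\ocm(R)$ when $R$ is almost Gorenstein \cite{DMS}, under mild hypotheses in both cases. Both hopes fail, the second in every rank.

\begin{cor}\label{cor2}
For each $n\ge1$ and each infinite field $k$, there is a numerical semigroup ring $R$ over $k$ with $e(R)=r(R)+2$ and $\ocm(E)$ of finite type such that $R$ has only finitely many reflexive modules of rank at most $n$, while $\ocm(R)$ is not of finite type.
\end{cor}

We do not obtain a list of all rings with $\ocm(R)$ of finite type. For perfect residue fields, the theorem reduces that problem to deciding when the triples in (2) are finite in number, and this is left open in general.

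The proof of (3) uses the classical technique of Artinian pairs \cite[Chapter 3]{LW}, together with an induction modelled on deletion in matroid theory. The triples in (2) are a variant of the usual bimodule problems.

\section{The maximal ideal as a cogenerator}

In this section we restate the problem in terms of one fractional ideal over a local ring.

An injection between Cohen--Macaulay modules is called {\it pure} if its cokernel is Cohen--Macaulay. If $Q$ denotes the total quotient ring, then $M\subseteq M'$ is pure exactly when $M=QM\cap M'$. For $X$ Cohen--Macaulay, let $\Sub(X)$ consist of the modules having a pure embedding into some $X^n$. This category is closed under direct sums and pure submodules, hence under direct summands.

Let $X,Y$ be fractional ideals. Every module in $\Sub(X)$ is an $(X:X)$-module. Also $X:Y\in\Sub(X)$, since multiplication by generators of $Y$ gives a pure embedding. The next lemma is due to Bass and Kobayashi; see \cite[Lemmas 2.3 and 2.8]{K}.

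\begin{lem}\label{cogen}
Let $(D,\fn)$ be a one-dimensional Cohen--Macaulay local ring which is not regular, and set $S=\fn:\fn$. Then $S=D:\fn\ne D$ and $\ocm'(D)=\Sub(\fn)$.
\end{lem}

\begin{proof}
As $\fn$ has no free summand, $D:\fn=\fn:\fn$, and $(D:\fn)/D\cong\Ext^1_D(D/\fn,D)\ne0$. A pure submodule of $D^n$ without free summands is pure in $\fn^n$. Conversely, $\fn=D:S$ lies in $\ocm(D)$. The modules in $\Sub(\fn)$ are $S$-modules, so they have no free summand.
\end{proof}

From now until the end of Section \ref{upper}, we fix a complete one-dimensional Cohen--Macaulay local ring $(D,\fn,k)$ with $k$ infinite, and a fractional ideal $\fa$ with
\[
D\subseteq\fa\subseteq\ol D,\qquad \fa:\fa=D.
\]
Put $\delta(\fa)=\ell_D(\fa/D)$, $\wD=D[\fa]$, $S=\fn:\fn$ and $B=S/\fn$. Since $D=\fa:\fa$, we have $\ocm(D)\subseteq\Sub(\fa)$. Let $\cL(\fa)$ and $\cU(\fa)$ be the sets of indecomposables in $\Sub(\fa)\setminus\ocm(D)$ and in $\cm(D)\setminus\Sub(\fa)$ respectively.

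By Lemma \ref{cogen}, $\ocm'(R)=\Sub(\fm)$. Homomorphisms between Cohen--Macaulay $E$-modules are the same over $R$ and over $E$. Hence for $D=E_i$ and $\fa=z^{-1}\fm_i$ we have
\[
\delta_i=\delta(\fa),\qquad \cL_i=\cL(\fa),\qquad \cU_i=\cU(\fa).
\]
The formula for $\sum_i[E_i/\fn_i:R/\fm]\,\delta_i=\ell_R(\fm/zE)$ follows from $\ell_R(\fm/zR)=e(R)-1$ and $\ell_R(E/R)=r(R)$.

\begin{rem}\label{trace}
Let $I$ be a regular reflexive trace ideal of $R$. The category $\ocm(R,I)$ of \cite{EG} consists of the modules in $\ocm(R)$ whose trace lies in $I$. It equals $\Sub(I)$, by the proof of Lemma \ref{cogen} and the equality $R:(I:I)=I$. Thus our arguments also prove Theorem \ref{main} with $\fm$, $E$, $\ocm'(R)$ replaced by $I$, $I:I$, $\ocm(R,I)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
If $\fa=D$, then $\cL(\fa)$ is empty. Otherwise $D$ is not regular, and the indecomposable module $\fa$ is neither free nor an $S$-module. So $\fa\in\cL(\fa)$ by Lemma \ref{cogen}.
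\end{proof}

We shall often use that, $k$ being infinite, a finitely generated $D$-module is not a finite union of proper submodules.

\begin{lem}\label{rings}
If $\fn\fa\ne\fn$, then infinitely many rings between $D$ and $S$ belong to $\Sub(\fa)$, and $\cL(\fa)$ is infinite.
\end{lem}

\begin{proof}
Let $u\in\fa$ be a unit of $\wD$. Then $\ell(\wD/u\fn)=\ell(\wD/\fn)$, so $\ell(\fn\fa/u\fn)=\ell(\fn\fa/\fn)>0$. Looking at the socle of $u^{-1}\fn\fa/\fn$, we see that the ideal $J_u=S\cap u^{-1}\fn\fa$ of $S$ properly contains $\fn$. It is not equal to $D$, because $u\notin\fn\wD$. Hence $D+J_u$ is a ring strictly larger than $D$.

Set $X_u=\fa:(D+J_u)$ and $T_u=\fa:X_u\in\Sub(\fa)$. As $X_u$ is a $(D+J_u)$-module, $T_u=X_u:X_u$ is a ring containing $D+J_u$. From $\fn\fa\subseteq X_u$ we get $T_u\subseteq\fa:\fn\fa=S$. From $u\in X_u$ we get $u\in\fa:T_u$, and $\fa:T_u$ is a proper submodule of $\fa$ since $T_u\ne D$. The elements of $\fa$ which are not units of $\wD$ lie in finitely many proper submodules. Therefore there are infinitely many distinct $T_u$.

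Each $T_u$ is a product of local rings $eT_u$, where $e$ is one of the finitely many idempotents of $S$. So for some $e$ there are infinitely many such factors. They are indecomposable and pairwise nonisomorphic, each being its own endomorphism ring. By Lemma \ref{cogen}, a factor lying in $\ocm(D)$ equals $D$ or $eS$.
\end{proof}

\begin{nota}\label{small}
Assume $\fa\ne D$ and $\fn\fa=\fn$. Then $\wD\subseteq S$, and we put
\[
U=\fa/\fn\ \subseteq\ A=\wD/\fn\ \subseteq\ B.
\]
The subspace $U$ contains $1$, generates the $k$-algebra $A$, has dimension $\delta(\fa)+1$, and satisfies $U:U=k$. A $\wD$-submodule of $\fa$ lies in $\fa:\fa=D$ and differs from $D$. Thus $\fn$ is the largest $\wD$-submodule of $\fa$.

For $M\in\Sub(\fa)$, let $M_0$ be the largest $\wD$-submodule of $M$. Every map $M\to\fa$ sends $M_0$ into $\fn$. For any pure embedding $M\subseteq\fa^m$ we have $M_0=M\cap\fn^m$. In particular $M_0\in\Sub(\fn)$ and $\fn M\subseteq M_0$.
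\end{nota}

\section{Defect one}

Here we prove Theorem \ref{main} (2). We begin with a lemma which is needed again in the next section.

Let $C=k[x]$ be a finite-dimensional algebra and $P$ a finite $C$-module. Put $\Omega P=\Ker(C\otimes_kP\to P)$. This module is generated by the elements $d(p)=x\otimes p-1\otimes xp$. A {\it cocycle} with values in a $C$-module $Y$ is a map $\omega\circ d\colon P\to Y$ with $\omega\in\Hom_C(\Omega P,Y)$. For $\phi\in\Hom_k(P,Y)$, the map $\partial\phi\colon p\mapsto x\phi(p)-\phi(xp)$ is a {\it coboundary}. Then $\Ext^1_C(P,Y)$ is the space of cocycles modulo coboundaries.

\begin{lem}\label{cocycle}
A cocycle $P\to C$ with values in $k$ is zero.
\end{lem}

\begin{proof}
Let $f$ be the minimal polynomial of $x$, of degree $r$. Write $(f(X)-f(T))/(X-T)=\sum_{j<r}X^jg_j(T)$, so that $g_{r-1}=1$. Then $\sum_jx^jd(g_j(x)p)=0$ for all $p\in P$. Apply $\omega$ and take the coefficient of $x^{r-1}$.
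\end{proof}

For the rest of the section let $\delta(\fa)=1$. Then $\fn\fa\subseteq D$, so $\fn\fa=\fn$ and Notation \ref{small} applies. Write $U=k\oplus kx$, so that $A=k[x]$ is self-injective.

For $N\in\Sub(\fn)$ set $\ol N=(N:\fn)/N$, the colon being taken in $Q\otimes N$. This is a $B$-module, and $\ol\fn=B$. A homomorphism $f\colon N\to N'$ induces a $B$-linear map $\ol f\colon\ol N\to\ol{N'}$, which is injective if $f$ is a pure embedding.

\begin{dfn}\label{triple}
A {\it triple} $(P,N,\xi)$ consists of a finite $A$-module $P$, a module $N\in\Sub(\fn)$ and a class $\xi\in\Ext^1_A(P,\ol N)$. A morphism to $(P',N',\xi')$ is a pair of homomorphisms $\alpha\colon P\to P'$, $f\colon N\to N'$ with $\ol f_*\xi=\alpha^*\xi'$. The triple is {\it admissible} if $\ol f_*\xi=0$ for some pure embedding $f\colon N\to\fn^j$.
\end{dfn}

Admissible triples are closed under direct sums and summands. Their endomorphism rings are module-finite over $D$, so the Krull--Schmidt theorem holds for them.

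Let $\cM$ consist of the modules in $\Sub(\fa)$ having neither $D$ nor $\fa$ as a summand. For $M\in\Sub(\fa)$ and an operator $T$ on the $k$-vector space $P=M/M_0$, consider the following condition.
\begin{itemize}
\item[$(*)$] The maps $P\to U$ induced by the homomorphisms $M\to\fa$ are precisely the maps $p\mapsto x\lambda(p)-\lambda(Tp)$ with $\lambda\in\Hom_k(P,k)$.
\end{itemize}
At most one $T$ satisfies $(*)$.

\begin{lem}\label{G}
Let $M\in\cM$ and $P=M/M_0$. Then $(*)$ holds for an operator $T$, and letting $x$ act as $T$ makes $P$ an $A$-module. The inclusion $\iota\colon P\to\ol{M_0}$ is a cocycle, and $G(M)=(P,M_0,[\iota])$ is an admissible triple.
\end{lem}

\begin{proof}
Generators of $\Hom_D(M,\fa)$ give a pure embedding $M\subseteq\fa^m$. It restricts to a pure embedding $f\colon M_0\to\fn^m$. Write the inclusion $P\subseteq U^m$ as $p\mapsto x\beta(p)-\gamma(p)$ with $\beta,\gamma\colon P\to k^m$.

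We claim that
\begin{equation}\label{nounit}
QM\cap D^m=M_0.
\end{equation}
If $w$ belongs to the left side, then $\fa w\subseteq QM\cap\fa^m=M$. If some coordinate of $w$ were a unit, the map $\fa\to M$, $a\mapsto aw$, would split. So $w\in M_0$, proving the claim. It follows that $\beta$ is injective.

A linear form on $k^m$ vanishing on $\beta(P)$ lifts to a map $M\to\fa$ with image in $D$. This image lies in $\fn$, since $M$ has no free summand. So the form also vanishes on $\gamma(P)$. Hence $\gamma=\beta T$ for an operator $T$, and $(*)$ follows.

Identify $\ol{M_0}$ with its image in $B^m$. Since $x\beta(p)-\beta(Tp)\in\ol{M_0}$, the map $P\to B^m/\ol{M_0}$ induced by $\beta$ intertwines $T$ with $x$. It is injective by \eqref{nounit}. Thus $P$ is an $A$-module and $\ol f\iota=\partial\beta$. This shows that $\iota$ is a cocycle and that $\ol f_*[\iota]=0$.
\end{proof}

In the other direction, let $(P,N,\xi)$ be admissible. Choose a cocycle $\iota$ representing $\xi$ and a basis of $P$. Let $\varepsilon\colon P=k^n\to B^n=\ol{\fn^n}$ be the inclusion. Define
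\[
F(P,N,\xi)\subseteq(N\oplus\fn^n):\fn
\]
to be the preimage of the image of the injective map $(\iota,\partial\varepsilon)\colon P\to\ol N\oplus B^n$.

Any linear map $P\to\ol N$ has the form $\ol g\varepsilon$ with $g\in\Hom_D(\fn^n,N)$: lift the images of the basis vectors to $N:\fn$. Hence every coboundary $P\to\ol N$ has the form $\ol g\,\partial\varepsilon$. Changing $\iota$ or the basis therefore amounts to applying an automorphism of $N\oplus\fn^n$. So $F$ is well defined on isomorphism classes, and it preserves direct sums. The same is true of $G$, by the uniqueness of $T$.

\begin{lem}\label{F}
Let $\tau=(P,N,\xi)$ be an admissible triple with $\dim_kP=n$. Then $F(\tau)\in\cM$ and $GF(\tau)\cong\tau\oplus(0,\fn^n,0)$. For $M\in\cM$ with $\dim_kM/M_0=n$, one has $FG(M)\cong M\oplus\fn^n$.
\end{lem}

\begin{proof}
The module $F_P=F(P,0,0)$ is the preimage in $\fa^n$ of $\partial\varepsilon(P)=\Ker(U\otimes P\to P)$. As $A$ is self-injective, $P$ embeds in some $A^m$. Thus $F_P=\{w\in\fa^n\mid\phi w\in\fn^m\}$ for a matrix $\phi$ over $\wD$. The graph of $\phi$ embeds $F_P$ purely in $\fa^n\oplus\fn^m$, so $F_P\in\Sub(\fa)$.

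By admissibility, $\ol f\iota=\ol g\,\partial\varepsilon$ for a pure embedding $f\colon N\to\fn^j$ and some $g\colon\fn^n\to\fn^j$. The pure embedding
\[
N\oplus\fn^n\to\fn^j\oplus\fn^n,\qquad(\nu,\nu')\mapsto(f\nu-g\nu',\nu'),
\]
extends to a map $F(\tau)\to\fn^j\oplus F_P$ which is the identity on the quotients $P$. The two maps have the same cokernel, so $F(\tau)\in\Sub(\fa)$. The projection $F(\tau)\to F_P\subseteq\fa^n$ shows that $F(\tau)_0=N\oplus\fn^n$.

A homomorphism $F(\tau)\to\fa$ induces a cocycle $P\to B$ with values in $U$. Let $\lambda$ be its coefficient of $x$. Subtracting $\partial\lambda$ leaves a cocycle with values in $k$, which is zero by Lemma \ref{cocycle}. Every $\lambda$ arises from a map $F(\tau)\to F_P\to\fa$. So $(*)$ holds with the given action of $x$ on $P$.

A summand $D$ of $F(\tau)$ would give a nonzero map $\partial\lambda$ with values in $k$. A summand $\fa$ would give a nonzero element of $P$, the class of $1\in\fa$, killed by every $\lambda$. Both are impossible, so $F(\tau)\in\cM$. As $\partial\varepsilon$ is a coboundary, $GF(\tau)\cong\tau\oplus(0,\fn^n,0)$.

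Finally, let $M$ and $f,\beta,\iota$ be as in the proof of Lemma \ref{G}. Composing $f$ with a lift of a left inverse of $\beta$ gives $g\colon M_0\to\fn^n$ with $\ol g\iota=\partial\varepsilon$. The automorphism $(\nu,\nu')\mapsto(\nu,\nu'-g\nu)$ of $M_0\oplus\fn^n$ then carries $FG(M)$ onto $M\oplus\fn^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
For $N\in\Sub(\fn)$ we have $F(0,N,0)=N$ and $G(N)=(0,N,0)$. By Lemma \ref{F}, $F$ and $G$ are mutually inverse up to direct sums of summands of $\fn$ and of $(0,\fn,0)$. By the Krull--Schmidt theorem they induce a bijection between the indecomposables of $\cM$ and the indecomposable admissible triples. It preserves $P$, and $P=0$ corresponds to $\Sub(\fn)=\ocm'(D)$. This gives the asserted bijection.

There are $\ell_A(A)$ indecomposable $A$-modules $P$, and each gives an indecomposable triple $(P,0,0)$. If every admissible triple has $\xi=0$, there are no others with $P\ne0$. This is the case if $A$ is reduced, for then $\Ext^1_A$ vanishes. It is also the case if $\wD$ is regular, for then every pure embedding $N\to\fn^j$ splits.
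\end{proof}

\section{Defect at least two}

The goal of this section is Theorem \ref{main} (3). Most of the work is linear algebra, so we set aside the ring $D$ for the moment.

Let $A$ be a nonzero finite-dimensional commutative algebra over a field $k$. Let $U$ be a subspace which contains $1$ and generates $A$ as an algebra. Colons are taken in $A$. We call $W\subseteq U^n$ {\it closed} if
\[
W=\{w\in U^n\mid\phi w\in U^m\}
\]
for some $m\times n$ matrix $\phi$ over $A$. One can always take $m\le n\dim U$. Two closed subspaces $W,W'$ are {\it equivalent} if some $A$-isomorphism $AW\to AW'$ maps $W$ onto $W'$. We say that $(U,A)$ is {\it discrete} if for every $n$ the closed subspaces of $U^n$ form finitely many equivalence classes.

For a maximal ideal $\fp$ of $A$ we put $\fs_\fp=0:\fp$.

\begin{lem}\label{minors}
If $(U,A)$ is discrete, then so are the following pairs.
\begin{enumerate}[\rm(1)]
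\item $(u^{-1}U,A)$, where $u\in U$ is a unit of $A$.
\item $(eU,eA)$, where $e\in U:U$ is a nonzero idempotent.
\item $(U_1,k[U_1])$, where $U_1=\{u\in U\mid yu\in U\}$ and $y\in U$.
\item $(U,A/\fs_\fp)$, provided that $U$ contains no nonzero ideal of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (1)--(3), send a closed subspace $W$ for the new pair to $uW$, $W\oplus(1-e)U^n$, $W$ respectively. The result is closed for $(U,A)$, and its class determines that of $W$.

In (4), the space $U$ embeds in $A'=A/\fs_\fp$. Let $W\subseteq U^n$ be closed for $(U,A')$, defined by the image of a matrix $\phi$ over $A$. Put
\[
W^+=\{(w,v)\in U^n\oplus U^m\mid\fp(\phi w-v)=0\}.
\]
This is closed for $(U,A)$, since an ideal vanishes if and only if it lies in $U$. The module $AW^+/(0:_{AW^+}\fp)$ is the image of $AW^+$ in $(A')^{n+m}$. It lies in the graph of $\phi$, so it projects isomorphically onto $A'W$, and the image of $W^+$ is $W$. Hence the class of $W^+$ determines that of $W$.
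\end{proof}

In the next three lemmas, $k$ is algebraically closed. Each constructs an infinite family.

\begin{lem}\label{square}
Let $(U,A)$ be discrete, and assume that $U$ contains no nonzero ideal of $A$. If $y\in U$ and $y^2=0$, then $y=0$.
\end{lem}

\begin{proof}
Put $J=U\cap yA$. For a unit $u\in U$, the space $k+u^{-1}J$ is a subalgebra. Set $X_u=U:(k+u^{-1}J)$ and $T_u=U:X_u$. As in Lemma \ref{rings}, $T_u=X_u:X_u$ is a subalgebra containing $u^{-1}J$, and $uT_u\subseteq U$. The subspace $uT_u$ is closed.

Two subalgebras which differ by a unit factor are equal, so there are only finitely many $T_u$. Hence for some $T$ the units $u$ with $T_u=T$ span $U$. Then $UT\subseteq U$, and for any such $u$ we get $u^{-1}UJ\subseteq U\cap yA=J$. Since $u^{-1}U$ generates $A$, the space $J$ is an ideal. Thus $J=0$.
\end{proof}

\begin{lem}\label{fat}
Assume that $U$ contains no nonzero ideal of $A$. Suppose that there are a maximal ideal $\fp$ and $y\in U\cap\fp$ with $y\fp^2=0$, $y^2\ne0$ and $\dim yU\ge3$. Then $(U,A)$ is not discrete.
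\end{lem}

\begin{proof}
Each element of $y\fp$ spans an ideal, so $U\cap y\fp=0$ and $U\cap yA=ky$. For $l\in U\cap\fp$ consider the closed subspace
\[
W_l=\{(a,b)\in U^2\mid y(a-lb)\in U\}.
\]
It contains $(1,0)$, $(l,1)$ and $(0,y)$. In particular $AW_l=A^2$.

Suppose that $g=(g_{ij})\in\GL_2(A)$ maps $W_l$ onto $W_{l'}$. From $g(0,y)\in W_{l'}$ we get $g_{12}y=cy$ with $c\in k$, and then $cy^2\in U\cap y\fp=0$. So $g_{12}y=0$. Thus $g_{12}\in\fp$ and $g_{11},g_{22}\notin\fp$. From $g(l,1)\in W_{l'}$ we now get $g_{11}yl-g_{22}yl'\in U\cap y\fp=0$. Hence $kyl=kyl'$. Since $\dim y(U\cap\fp)\ge2$, there are infinitely many classes.
\end{proof}

\begin{lem}\label{lines}
Suppose that $U$ has a basis $1,x_1,x_2$ with $x_1x_2=0$, and that $U:U=k$. Then $(U,A)$ is not discrete.
\end{lem}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. As $x_jU\not\subseteq U$, we have $\dim x_jU=2$. So $U\cap(0:x_j)=kx_i$, and therefore $U\cap x_iA=kx_i$. The algebra $C_i=A/(0:x_i)$ is generated by $x_i$ and has dimension $r_i\ge2$.

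Put $n=r_1r_2$, $s_i=n/r_i$ and $P=k^n$. Choose linear isomorphisms $\kappa_i\colon P\to C_i^{s_i}$, and extend them $A$-linearly to $A\otimes P$. Define
\[
W=\{w\in U\otimes P\mid\kappa_i(w)\in k^{s_i}\text{ for }i=1,2\}.
\]
This subspace is closed, because $c\in C_i$ lies in $k$ if and only if $x_ic\in U$. We shall extract invariants of its class.

Write $w=w_0+x_1w_1+x_2w_2$ with $w_0,w_1,w_2\in P$. The $i$th condition reads $\kappa_i(w_0)+x_i\kappa_i(w_i)\in k^{s_i}$. Since $k+x_iC_i=C_i$, it can be solved for $w_i$, whatever $w_0$ is. Moreover $\{c\in C_i\mid x_ic\in k\}$ is a line $kh_i$. Put $P_i=\kappa_i^{-1}(h_ik^{s_i})$. Then $w\mapsto w_0$ induces an isomorphism
\begin{equation}\label{top}
W/(x_1P_1+x_2P_2)\cong P.
\end{equation}

Regard $P$ as a $C_i$-module through $\kappa_i$. The image $W_i$ of $W$ in $C_i\otimes P$ contains all the elements $x_i\otimes p-1\otimes x_ip$, and $\kappa_i(W_i)=k^{s_i}$. So $W_i$ generates $C_i\otimes P$. Setting $Y=AW$, we obtain
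\[
x_iY=x_iA\otimes P\cong C_i\otimes P,\qquad W\cap x_iY=x_iP_i.
\]
Multiplication by $x_i$ gives a map
\[
W\to x_iY/A(W\cap x_iY)\cong C_i\otimes(P/P_i)
\]
which vanishes on $x_1P_1+x_2P_2$. By \eqref{top} it induces a $C_i$-linear surjection $C_i\otimes P\to C_i\otimes(P/P_i)$. Its kernel $K_i$ is a free $C_i$-module of rank $s_i$.

All these constructions are intrinsic to $W\subseteq Y$. Hence the class of $W$ determines the $\GL(P)$-orbit of $(K_1,K_2)$. Furthermore, $K_i$ depends only on $\kappa_i$, and replacing $\kappa_i$ by $\kappa_ig^{-1}$ replaces $K_i$ by $gK_i$.

We claim that no nonzero $\lambda\in\Hom_k(P,k)$ has $(1\otimes\lambda)(K_i)=0$. Such a $\lambda$ yields a $C_i$-linear map $\mu\colon C_i\otimes P\to C_i$ with $\mu(P_i)=0$ and $\mu(w_0+x_iw_i)=\lambda(w_0)$ on $W_i$. By Lemma \ref{cocycle}, $\mu$ vanishes on the kernel of $\kappa_i$. Thus $\mu=\mu'\kappa_i$ for a $C_i$-linear map $\mu'$, and $\mu'(k^{s_i})=\mu(W_i)\subseteq k$. Now $h_i\mu'(k^{s_i})=\mu(P_i)=0$ forces $\mu'=0$, and so $\lambda=0$.

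By the claim, the algebra of operators on $P$ preserving $K_i$ embeds in $\End_{C_i}(K_i)$. Its unit group $G_i$ therefore has dimension at most $r_is_i^2\le n^2/2$. Both $G_1$ and $G_2$ contain the scalars, so each double coset $G_1gG_2$ has dimension less than $n^2$. There are thus infinitely many double cosets in $\GL(P)$. Distinct ones give inequivalent subspaces $W$.
\end{proof}

These three families account for every obstruction we need.

\begin{prop}\label{discrete}
Let $k$ be algebraically closed. Suppose that $(U,A)$ is discrete and that $U$ contains no nonzero ideal of $A$. Then $A=A_1\times\dots\times A_h$ and $U=U_1\oplus\dots\oplus U_h$ with $U_i\subseteq A_i$ and $\dim U_i=2$.
\end{prop}

\begin{proof}
We use induction on $\dim A+\dim U$. By Lemma \ref{square}, no nonzero element of $U$ has square zero. Hence the subalgebra $U:U\subseteq U$ is a product of copies of $k$. By Lemma \ref{minors} (2) we may assume that $U:U=k$. We have $\dim U\ge2$, as otherwise $U=A$. Suppose that $\dim U\ge3$.

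{\it Step 1. There is $0\ne y\in U$ such that either $\dim yU\le2$, or $y\in\fp$ and $y\fp^2=0$ for some maximal ideal $\fp$.}

Assume that there is no such $y$. Let $\fp$ be any maximal ideal and $A'=A/\fs_\fp$. There are two cases.

(a) Suppose that $U$ contains a nonzero ideal of $A'$. It then contains a minimal one, so $y\fq\subseteq\fs_\fp$ for some $0\ne y\in U$ and some maximal ideal $\fq$. If $\fq\ne\fp$ or $\dim\fs_\fp=1$, then $\dim yA\le2$. So $\fq=\fp$, $\dim\fs_\fp\ge2$ and $y\fp^2=0$. By our assumption $y\notin\fp$. Thus $y$ is a unit of the local factor $A_\fp$ of $A$, and $\fp^2A_\fp=0$.

(b) Suppose that $U$ contains no nonzero ideal of $A'$. By Lemma \ref{minors} (4) and induction, $(U,A')$ splits into factors of the stated form. There are at least two of them, so one is not supported at $\fp$. It has the form $(eU,eA)$ for an idempotent $e\in\fp$ of $A$, with $\dim eU=2$ and $eU\subseteq U+\fs_\fp$. If $\dim\fs_\fp=1$, there is $0\ne y\in eU\cap U$, and $yU=y\,eU$ has dimension at most two. So again $\dim\fs_\fp\ge2$. On the other hand, $eA$ is generated by one element, so $\dim\fs_{\fp'}=1$ for some maximal ideal $\fp'$.

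In both cases $\dim\fs_\fp\ge2$. Since $\fp$ was arbitrary, (b) never occurs, and (a) holds for all $\fp$. Hence $(\rad A)^2=0$, and so $U\cap\rad A=0$. It follows that the elements $y\in A_\fp$ found in (a) form a basis of $U$. As $1\in U$, they are multiples of the primitive idempotents of $A$. Then $U$ is a subalgebra, contradicting $U:U=k$.

{\it Step 2.} By Step 1 and Lemma \ref{fat}, there is $0\ne y\in U$ with $\dim yU\le2$. Since $\dim U\ge3$, we have $y\notin k$. So $yU\not\subseteq U$ and $\dim yU=2$. The space $V=U\cap(0:y)$ has codimension two in $U$, and $y\notin V$ because $y^2\ne0$.

Choose a unit $u\in U$ outside $V+ky$, and divide $U$, $V$ and $y$ by $u$. By Lemma \ref{minors} (1) we may thus assume that
\[
U=k\oplus V\oplus ky,\qquad yV=0.
\]
The space $U_1=\{a\in U\mid ya\in U\}$ contains $k\oplus V$ and differs from $U$, so it equals $k\oplus V$. If $v\in V$ and $vU_1\subseteq U_1$, then $vU\subseteq U$, whence $v=0$. Therefore $U_1:U_1=k$. In particular, $U_1$ contains no nonzero ideal of $k[U_1]$ and admits no proper splitting. Lemma \ref{minors} (3) and induction give $\dim U_1=2$.

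Hence $U$ has a basis $1,x,y$ with $xy=0$. This contradicts Lemma \ref{lines}.
\end{proof}

We now return to $D$ and $\fa$.

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Let $k$ be perfect and $\delta(\fa)\ge2$, and suppose that $\cL(\fa)$ is finite. By Lemma \ref{rings} we have $\fn\fa=\fn$, so Notation \ref{small} applies, with $\dim U\ge3$.

The pairs $(W\subseteq Y)$ consisting of a finite $A$-module $Y$ and a $k$-subspace $W$ form a Krull--Schmidt category. For $M\in\Sub(\fa)$ put
\[
\pi(M)=(M/M_0\subseteq\wD M/M_0).
\]
This construction preserves direct sums and vanishes on $\ocm'(D)$. Since $\cL(\fa)$ is finite, there is one pair $\Gamma$ with $\pi(M)\in\add\Gamma$ for all $M$.

Let $W\subseteq U^n$ be closed. Its preimage in $\fa^n$ is $M=\{w\in\fa^n\mid\phi w\in\fa^m\}$ for a matrix $\phi$ over $\wD$. The graph of $\phi$ embeds $M$ purely in $\fa^{n+m}$. Also $M_0=\fn^n$. Therefore $(W\subseteq AW)=\pi(M)\in\add\Gamma$.

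Let $\ol k$ be an algebraic closure of $k$. A closed subspace $W'$ for $(U\otimes\ol k,A\otimes\ol k)$ is extended from a closed subspace $W$ defined over a finite separable extension $k'$ of $k$. After choosing a $k$-basis of $k'$, we may view $W$ as a closed subspace for $(U,A)$. Since $k'\otimes_k\ol k$ is a product of copies of $\ol k$, the pair $(W'\subseteq AW')$ is a summand of $(W\subseteq AW)\otimes_k\ol k$. It therefore lies in $\add(\Gamma\otimes\ol k)$.

Consequently $(U\otimes\ol k,A\otimes\ol k)$ is discrete. But $(U\otimes\ol k):(U\otimes\ol k)=\ol k$, so $U\otimes\ol k$ contains no nonzero ideal and admits no proper splitting. Proposition \ref{discrete} gives $\dim U=2$, a contradiction.
\end{proof}

\section{Cohen--Macaulay modules which are not syzygies}\label{upper}

In this section $D$ is generically Gorenstein. It then has a canonical module $K$ with $D\subseteq K\subseteq\ol D$ \cite[Corollary 2.9]{GMP}. We have $K:K=D$, so the preceding results apply to $K$. Dualizing free covers shows that $\Sub(K)=\cm(D)$.

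\begin{lem}\label{pencils}
If $\fa\not\cong K$ and $\cU(\fa)$ is finite, then $\dim_kB\le3$ and $B$ has only finitely many $k$-subalgebras.
\end{lem}

\begin{proof}
Put $L=K:\fa$, so that $L\not\cong D$. For a two-dimensional subspace $\Pi\subseteq B$ containing $1$, let $M_\Pi\subseteq S$ be its preimage.

Suppose that $K:M_\Pi\in\Sub(\fa)$. By canonical duality $M_\Pi$ is a quotient of some $L^n$, so $L(M_\Pi:L)=M_\Pi\ni1$. Avoiding finitely many proper submodules, first of $M_\Pi:L$ and then of $L$, we find $b\in M_\Pi:L$ and $l\in L$ such that $bl$ is a unit of $S$. Then
\[
D\subseteq l^{-1}L\subseteq(bl)^{-1}M_\Pi,
\]
and the last module has length one over $D$. Hence $M_\Pi\cong L$.

If $M_\Pi$ is decomposable, then $M_\Pi=D+De$ for an idempotent $e$ of $S$; there are finitely many of these. For every other $\Pi$, either $M_\Pi\cong L$ or $K:M_\Pi\in\cU(\fa)$. So the $M_\Pi$ form finitely many isomorphism classes.

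An isomorphism $M_\Pi\to M_{\Pi'}$ is multiplication by a unit of $S$. Therefore $B^\times$ has finitely many orbits on the two-dimensional subspaces containing a unit. These subspaces are Zariski dense in a Grassmannian of dimension $2(\dim B-2)$, while each orbit has dimension at most $\dim B-1$. Thus $\dim B\le3$. Distinct subalgebras lie in distinct orbits, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(4)}]
If $\fa\cong K$ or $\cm(D)$ is of finite type, then $\cU(\fa)$ is finite. Conversely, assume that $\cU(\fa)$ is finite and $\fa\not\cong K$. Then $D$ is not regular.

By Lemmas \ref{pencils} and \ref{rings}, we have $\fn\fa=\fn K=\fn$. So $\fa$ and $K$ lie between $D$ and $S$, and neither equals $S$. If $\dim B=2$, both equal $D$, contrary to assumption. Hence $\dim B=3$, which means that $D$ has type two. It follows that $\delta(K)=1$ and that $K/\fn$ generates $B$ as an algebra.

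If $\fa\ne D$, then $\fa/\fn$ and $K/\fn$ are hyperplanes of $B$ containing no nonzero ideal. They are the kernels of two generators of the $B$-module $\Hom_k(B,k)$, so they differ by a unit of $B$. This would give $\fa\cong K$. Therefore $\fa=D$, and $\cL(K)=\cU(\fa)$ is finite.

Apply Theorem \ref{main} (2) to $K$. Here $A=B$ is self-injective, so every triple is admissible. Let $N\in\Sub(\fn)$ be indecomposable and not a summand of $\fn$.

We claim that the nonzero $B$-module $\ol N$ is not injective. Otherwise, for a pure embedding $f\colon N\to\fn^j$, the map $\ol f$ splits. Then there are $w\in N:\fn$ and a coordinate $h$ of $f$ with $h(w)\notin\rad S$. The composite $\fn\xrightarrow{w}N\xrightarrow{h}\fn$ is not in the radical of $\End_D(\fn)=S$. So $N$ is a summand of $\fn$, a contradiction.

By the claim, there are a simple $B$-module $P$ and $0\ne\xi\in\Ext^1_B(P,\ol N)$. The triple $(P,N,\xi)$ is indecomposable. Since $\cL(K)$ is finite, there are only finitely many such $N$. Thus $\ocm(D)$ is of finite type, and so is $\cm(D)$.
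\end{proof}

\section{Rings with finitely many indecomposable syzygies}

We close with the two corollaries and some examples. The indecomposables of $\ocm(R)$ are $R$, those of $\ocm(E)$, and the elements of the sets $\cL_i$.

\begin{proof}[Proof of Corollary \ref{cor1}]
The first assertion is Theorem \ref{main} (3). Suppose that $R[\fm/z]=\prod_iE_i[\fm_i/z]$ is regular and that all $\delta_i\le1$. If $\delta_i=0$, then $E_i$ is regular. If $\delta_i=1$, then $\fn_i$ is an ideal of the regular ring $E_i[\fm_i/z]$, so $\ocm'(E_i)=\add\fn_i$. In both cases $\ocm(E_i)$ is of finite type, and $\cL_i$ is finite by Theorem \ref{main} (1) and (2).

If $R$ is a domain with algebraically closed residue field, then $E$ is local and $\delta_1=e(R)-r(R)-1$.
\end{proof}

From now on $k$ is an infinite field and $V=k[[t]]$. We use the following consequence of $(*)$. Suppose that $D\subseteq V$ has normalization $V$, that $\delta(\fa)=1$, and that $x$ is represented by an element of $tV$. Let $M$ correspond to $(P,N,\xi)$. By $(*)$ there are maps $h_i\colon M\to\fa$ and elements $w_j\in M$ such that the matrix $(h_i(w_j))$ reduces modulo $t$ to the matrix of $-x$ on $P$. Hence
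\begin{equation}\tag{$**$}
\operatorname{rank}M\ge\dim_kxP.
\end{equation}

\begin{ex}
Let $R=k+kt^e+kt^{e+1}+t^{2e}V$ with $e\ge3$. Then $\fa=k+kt+t^eV$ and $E=k+t^eV$. The defect is one, $A=k[t]/(t^e)$, and the blow-up is $V$. So $\ocm(R)$ has exactly $e+4$ indecomposables: $R$, $E$, $V$, $\fm$, and one for each indecomposable $A$-module. By $(**)$, one of them has rank at least $e-1$. Thus the ranks of indecomposables are unbounded as $R$ runs over the rings with $\ocm(R)$ of finite type. For $e\ge4$ the ring $R$ is neither Arf nor almost Gorenstein, and $\cm(E)$ is not of finite type.
\end{ex}

\begin{ex}
Let $k$ be perfect and $R=k[[t^5,t^6,t^7]]$. Then $e(R)=5$ and $r(R)=2$, so the defect is two and $\ocm(R)$ is not of finite type. Yet $R$ has only finitely many reflexive ideals up to isomorphism, by \cite[Theorem 1.4]{KK}.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $c=n+2$, $S=k[[t^2,t^5]]$, $x=t^4$ and $y=t^{4c+1}$. Define
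\[
\fa=k+kx+yS,\qquad R=k+y\fa.
\]
Then $R$ is a numerical semigroup ring with $\fm=y\fa$ and $E=k+yS$. The defect is one, so $e(R)=r(R)+2$. We have $\fn=yS$ and $A=k[x]/(x^{c+2})$.

As $S$ is Gorenstein, $\ocm'(E)=\Sub(yS)=\cm(S)$. This category is of finite type, since $S$ is a simple singularity. For $N\in\cm(S)$ we identify $\ol N$ with $N/yN$. Put $P_i=k[x]/(x^i)$.

First let $(P_i,N,\xi)$ be admissible with $i<c$. Choose an exact sequence $0\to N\to S^j\to Z\to0$ in $\cm(S)$ whose first map kills $\xi$. It remains exact modulo $y$, and $\xi$ comes from $\Hom_A(P_i,Z/yZ)$. Since $y/x^i\in S$, this group is $(y/x^i)Z/yZ$. Its elements lift to $\Hom_A(P_i,S^j/yS^j)$, so $\xi=0$.

It follows that an indecomposable admissible triple with $P\ne0$ either is $(P_i,0,0)$ with $i<c$, or has a summand $P_i$ of $P$ with $i\ge c$. In the second case the corresponding module has rank at least $c-1>n$ by $(**)$. Hence there are only finitely many reflexive modules of rank at most $n$.

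Next take $N=V$. For an $A$-module $Y$ we have $\Ext^1_A(P_c,Y)=(0:_Yx^2)/x^cY$. Thus $\Ext^1_A(P_c,V/yV)$ contains
\[
X=t^{4c-4}V/t^{4c}V\cong V/t^4V.
\]
Since $S:t^4V=V$, multiplication by generators of $t^4V$ is a pure embedding $V\to S^j$. It kills $X$, because $t^{4c}V=x^cS+yS$. So the triple $(P_c\oplus P_c,V,(\xi_1,\xi_2))$ is admissible for all $\xi_1,\xi_2\in X$.

As $xX=0$, isomorphic triples of this form have spans $k\xi_1+k\xi_2$ which differ by a unit of $V$. The two-dimensional subspaces of $X$ form a variety of dimension four, and the orbits have dimension at most three. We obtain infinitely many nonisomorphic triples with the same $P$ and $N$. They involve infinitely many indecomposable triples, so $\ocm(R)$ is not of finite type.
\end{proof}

\end{document}
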